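\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ol}{\overline}
\newcommand{\brho}{{\boldsymbol\rho}}

\title[Non-acyclic $\SL_2$-representations of twist knots via quaternions]
{Non-acyclic $\SL_2$-representations of twist knots, quaternionic symmetry, and $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

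\begin{document}

\begin{abstract}
We give a short proof of the theorems of Tange, Tran, and Ueki on non-acyclic $\SL_2$-representations of twist knots. Two symmetries of the knot make the twisted first homology a module over a quaternion algebra, so this homology is the direct sum of two copies of a cyclic module. One Fox matrix then identifies it as $(R/(x-y,k_n(x)))^2$, over any local ring $R$ in which $2$ is invertible. The classification of non-acyclic representations, the multiplicity two of the zeros of the torsion, and the formula $L_\brho\doteq k_n(x)^2$ are obtained by choosing $R$.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Tange, Tran, and Ueki \cite{TTU} determined the non-acyclic irreducible $\SL_2$-representations of twist knots and the $L$-functions of their universal deformations. In this article we derive their results from a single description of the twisted knot module. We begin with the notation and the statements.

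Let $n\in\Z$ and $N=3n-1$. By \cite[Proposition 1]{HS}, the twist knot $J(2,2n)$ has the group
\[\pi_n=\langle a,b\mid aw^n=w^nb\rangle,\qquad w=ab^{-1}a^{-1}b.\]
For a representation $\rho:\pi_n\to\SL_2(R)$ we put $x=\tr\rho(a)=\tr\rho(b)$ and $y=\tr\rho(ab)$. Fricke's formula for the trace of a commutator says that $z=\tr\rho(w)$ is given by
\begin{equation}\label{eq.z}
z-2=-(y-2)(x^2-y-2).
\end{equation}
Homology is taken with coefficients in the module $V=R^2$ of row vectors. We call $\rho$ \emph{acyclic} if all $H_i(\pi_n,\rho)$ vanish.

Define the Chebyshev polynomials by $\cS_0=0$, $\cS_1=1$, and $\cS_{m+1}(z)=z\cS_m(z)-\cS_{m-1}(z)$ for $m\in\Z$. Regarding $z$ as a polynomial in $x$ and $y$, put
\begin{gather*}
f_n=(y-1)\cS_n(z)-\cS_{n-1}(z),\qquad \sigma_n=\cS_n(z)-\cS_{n-1}(z),\qquad T_n=z\cS_n(z)-2\cS_{n-1}(z),\\
\tau_n=(2-x)\frac{T_n-2}{z-2}+x\cS_n(z)=\frac{2(T_n-x\sigma_n+x-2)}{z-2},\\
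k_n(x)=\begin{cases}\cS_j(1-x)&\text{if }N=2j,\\ \cS_j(1-x)+\cS_{j-1}(1-x)&\text{if }N=2j-1.\end{cases}
\end{gather*}
All of these lie in $\Z[x,y]$, and $f_n$, $\tau_n$, $k_n$ are the polynomials so denoted in \cite{TTU}. We will see that $f_n$ is the Riley polynomial, that $T_n=\tr\rho(w^n)$, and that $\tau_n$ is the Reidemeister torsion.

\begin{main}[The knot module]
Let $R$ be a commutative local ring in which $2$ is invertible, and let $\rho:\pi_n\to\SL_2(R)$ have absolutely irreducible reduction. Put $I=(x-y,\,k_n(x))\subset R$. Then
\[H_0(\pi_n,\rho)=0,\qquad H_1(\pi_n,\rho)\cong R/I\oplus R/I,\qquad \tau_n(x,y)R=I^2.\]
If $R$ is a field, then $\rho$ is non-acyclic if and only if $x=y$ and $k_n(x)=0$.
\end{main}

Theorems A--E below are those of \cite{TTU}, with the same letters. The first two come from taking $R=\C$ and $R=\C[[x-y]]$.

\begin{thmx}[Non-acyclic representations]\label{thm.A}
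The conjugacy classes of non-acyclic irreducible representations $\pi_n\to\SL_2(\C)$ correspond bijectively to the points
\[x=y=1-2\cos\frac{2\pi l}{3n-1},\qquad l\in\Z,\quad 0<l\le\frac{|3n-1|-1}{2}.\]
\end{thmx}

\begin{thmx}[The common tangent property]\label{thm.B}
Every zero of $\tau_n$ on the curve $f_n=0$ has multiplicity exactly two. At each such point the real curves $f_n=0$ and $\tau_n=0$ are smooth and tangent to each other, and their implicit functions have different second derivatives.
\end{thmx}

The next two give a topological meaning to the conditions in Theorem \ref{thm.A}.

\begin{thmx}[$-3$-Dehn surgery]\label{thm.C}
An irreducible representation $\pi_n\to\SL_2(\C)$ satisfies $x=y$ if and only if it factors through the group of the $-3$-Dehn surgery.
\end{thmx}

\begin{thmx}[Characterization]\label{thm.D}
An irreducible representation $\rho:\pi_n\to\SL_2(\C)$ with $x=y$ is non-acyclic if and only if $\rho(a^{-1}w^n)$ has order $3$.
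\end{thmx}

Now let $F$ be a finite field of characteristic $p>2$, and let $O$ be a complete discrete valuation ring of characteristic zero with residue field $F$. An absolutely irreducible $\ol\rho:\pi_n\to\SL_2(F)$ has a universal deformation $\brho:\pi_n\to\SL_2(\cR)$ over $O$. When $\cR$ is a Noetherian UFD and $H_1(\pi_n,\brho)$ is torsion, the order of this module is called the \emph{$L$-function} $L_\brho$ \cite{KMTT}. We write $\doteq$ for equality up to a unit.

\begin{thmx}[$L$-functions]\label{thm.E}
An absolutely irreducible $\ol\rho:\pi_n\to\SL_2(F)$ is non-acyclic if and only if $(x,y)=(\ol\alpha,\ol\alpha)$ for a root $\ol\alpha\in F$ of $k_n$. Suppose that this holds. Let $m$ be the multiplicity of $\ol\alpha$, and let $\alpha\in O$ be a lift of $\ol\alpha$.

If $\frac{\partial f_n}{\partial y}(\ol\alpha,\ol\alpha)\ne0$, then $\cR=O[[x-\alpha]]$ and
\[L_\brho\doteq k_n(x)^2\doteq\prod_{i=1}^m(x-\alpha_i)^2,\]
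where $\alpha_1,\dots,\alpha_m$ are the distinct roots of $k_n$, in an extension of $O$, that reduce to $\ol\alpha$. If moreover $p\nmid 3n-1$, then $m=1$ and $\alpha_1\in O$. If $\frac{\partial f_n}{\partial x}(\ol\alpha,\ol\alpha)\ne0$, the same statements hold with $y$ in place of $x$.
\end{thmx}

The proof of the Main Theorem has two steps. First, the matrices $\rho(a)-\rho(b)$ and $\rho(a)-\rho(b)^{-1}$ anticommute and realize two symmetries of the knot. They therefore act on $H_1$, and this forces $H_1$ to be a direct sum of two isomorphic modules. Secondly, $H_1$ is presented by a $2\times2$ matrix. By the first step it is determined by the ideal of entries of that matrix, and this ideal can be read off from the Cayley--Hamilton theorem.

The proof in \cite{TTU} starts from Tran's formula for the torsion \cite{Tran}. It finds the common zeros of $f_n$ and $\tau_n$ by elimination, computes the first and second derivatives of the implicit functions of both curves, revisits these steps in characteristic $p$, and ends with Weierstrass preparation. Our argument needs none of this, and it quotes no result of \cite{TTU} or \cite{Tran}. B\'enard, Tange, Tran, and Ueki \cite{BTTU} later explained the phenomenon by means of the Whitehead link, and showed that the non-acyclic representations factor through the triangle group $\Gamma(3,3,|3n-1|)$. Their filling argument gives multiplicity at least two, and they refer to \cite{TTU} for the exact multiplicity.

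Several ingredients are borrowed. The substitution $1-x=t+t^{-1}$, the identity $f_n(x,x)=-\cS_{3n-1}(1-x)$, and the attention to the element $a^{-1}w^n$ come from \cite{TTU}. The traces $c$ and $d$ below reflect the two cone points of order three in \cite{BTTU}. The quaternionic description of a pair of matrices with equal traces is classical; see \cite{BH,HLM}. The symmetries are also classical, and March\'e and Yoon \cite{MY} use their lift to the quaternion group in studying torsions of parabolic representations. For a different link between symplectic torsion and squares, see \cite{AV}. To our knowledge, the use of the quaternion action on homology to obtain the square, and the resulting description of $H_1$, are new.

Section 1 proves the Main Theorem and Theorems \ref{thm.A} and \ref{thm.B}. Section 2 proves Theorems \ref{thm.C} and \ref{thm.D}, and Section 3 proves Theorem \ref{thm.E}.

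\section{Non-acyclic representations}

Throughout, $R$ is a commutative local ring in which $2$ is invertible. We usually omit $\rho$ from the notation, and we identify scalars with scalar matrices. We use the following standard facts on $g,g'\in\SL_2(R)$ (cf.\ \cite{BH,Goldman}).
\begin{itemize}
\item[(F1)] We have $g+g^{-1}=\tr g$, and hence $g^m=\cS_m(\tr g)\,g-\cS_{m-1}(\tr g)$.
\item[(F2)] The following are equivalent: the reductions of $g,g'$ generate an absolutely irreducible group; $\tr[g,g']-2$ is a unit; $1,g,g',gg'$ is a basis of $\M_2(R)$.
\item[(F3)] For $R=\C$, the triple $(\tr g,\tr g',\tr gg')$ takes every value in $\C^3$, and it determines an irreducible pair up to conjugation.
\end{itemize}
The \emph{content} of an element of a free module is the ideal generated by its coordinates. It is independent of the basis, and so is preserved by automorphisms of the module.

\subsection{Chebyshev polynomials}

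The formulas $\cS_j(2\cos\theta)=\sin j\theta/\sin\theta$ and $(\cS_j+\cS_{j-1})(2\cos\theta)=\sin\frac{(2j-1)\theta}{2}/\sin\frac\theta2$ show that
\begin{equation}\label{eq.k}
k_n(x)=\pm\prod_{0<l<|N|/2}\Bigl(x-1+2\cos\frac{2\pi l}{N}\Bigr).
\end{equation}
Put $c_n(x)=x\sigma_n(x,x)$. The ring $\Z[x][t]/(t^2-(1-x)t+1)$ is free over $\Z[x]$ with basis $1,t$. In it we have $t+t^{-1}=1-x$ and $z(x,x)=(1-x)^3-3(1-x)=t^3+t^{-3}$.

\begin{lem}\label{lem.t}
We have
\begin{equation}\label{eq.t}
t^N=(1-t)f_n(x,x)-c_n(x).
\end{equation}
Consequently $f_n(x,x)=-\cS_N(1-x)$, and $(f_n(x,x),\,c_n(x)+1)=(k_n(x))$ as ideals of $\Z[\frac12][x]$.
\end{lem}

\begin{proof}
As functions of $n$, both sides of \eqref{eq.t} satisfy $p_{n+1}=z(x,x)p_n-p_{n-1}$. For $n=0$ and $n=1$ the identity reads $t^{-1}=1-x-t$ and $t^2=(1-x)t-1$, so it holds for all $n$. Comparison with $t^N=\cS_N(1-x)t-\cS_{N-1}(1-x)$ gives the formula for $f_n(x,x)$.

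By \eqref{eq.t}, the content of $t^N-1$ is $(f_n(x,x),c_n+1)$. On the other hand,
\[t^N-1=\begin{cases}t^j(t^j-t^{-j})=k_n\,t^j(t-t^{-1})&\text{if }N=2j,\\ t^{j-1}(t^j-t^{1-j})=k_n\,t^{j-1}(t-1)&\text{if }N=2j-1.\end{cases}\]
Here $t$ is a unit, and the coefficients of $t$ in $t-t^{-1}$ and $t-1$ are $2$ and $1$. So over $\Z[\frac12][x]$ the content is also $(k_n)$.
\end{proof}

\subsection{Quaternions and the character variety}

Let $a,b\in\SL_2(R)$ be any matrices with the same trace $x$. Define $w$, $y$, $z$ as before, and suppose that $z-2$ is a unit. By (F1) we may put
\[P=a-b=b^{-1}-a^{-1},\qquad Q=a-b^{-1}=b-a^{-1}.\]
Both have trace zero, and $2a=x+Q+P$, $2b=x+Q-P$. Multiplying the two expressions for $P$, and the two for $Q$, gives the first two of the relations
\begin{equation}\label{eq.quat}
P^2=x^2-y-2,\qquad Q^2=y-2,\qquad PQ=-QP.
\end{equation}
The third follows, because $(P+Q)^2=(a-a^{-1})^2=x^2-4=P^2+Q^2$. By \eqref{eq.z}, $P$ and $Q$ are invertible, and \eqref{eq.quat} gives
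\begin{equation}\label{eq.conj}
Q^{-1}aQ=b,\quad Q^{-1}bQ=a,\qquad P^{-1}aP=b^{-1},\quad P^{-1}bP=a^{-1}.
\end{equation}
The $R$-algebra presented by \eqref{eq.quat} is spanned by $1,P,Q,PQ$, and it maps onto $\M_2(R)$ by (F2). Hence \emph{\eqref{eq.quat} is a presentation of the algebra $\M_2(R)$.}

\begin{prop}\label{prop.f}
The relation $aw^n=w^nb$ holds if and only if $f_n(x,y)=0$. In that case $h=a^{-1}w^n$ satisfies
\begin{equation}\label{eq.h}
h=\cS_n(z)(y-xa)Q,\qquad c:=\tr h=x\sigma_n,\qquad d:=\tr(ha^{-1})=y\sigma_n.
\end{equation}
\end{prop}

\begin{proof}
By (F1) and $b=Q+a^{-1}$, we have
\[a^{-1}w=(y-ab)b=yb-xab+a=(y-xa)Q+(y-1)a^{-1}.\]
Hence $w^n=\cS_n(z)w-\cS_{n-1}(z)=f_n+\cS_n(z)\,a(y-xa)Q$. Since $aQ=Qb$, it follows that $aw^n-w^nb=f_nP$. This proves the first assertion and the formula for $h$. The traces follow from $\tr Q=0$, $\tr aQ=y-2=-\tr a^{-1}Q$, and $\sigma_n=(2-y)\cS_n(z)+f_n$.
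\end{proof}

Two lifts of a representation over the residue field are \emph{strictly equivalent} if they are conjugate by a matrix that reduces to $1$.

\begin{lem}\label{lem.lift}
Suppose that $R$ is complete, and let $\ol\rho$ be an absolutely irreducible representation of $\pi_n$ over its residue field. Then $\rho\mapsto(x,y)$ is a bijection from the strict equivalence classes of lifts of $\ol\rho$ to the zeros of $f_n$ in $R^2$ that lift the traces $(\ol x,\ol y)$ of $\ol\rho$.
\end{lem}

\begin{proof}
Let $(x,y)$ be such a zero. Lift $\ol P,\ol Q$ to matrices $P,Q$ of trace zero, and replace $Q$ by $(Q-PQP^{-1})/2$. Then $PQ=-QP$, and $P^2,Q^2$ are scalar units. By Hensel's lemma we can rescale $P$ and $Q$ by units congruent to $1$ so that \eqref{eq.quat} holds. The matrices $a,b=(x+Q\pm P)/2$ have determinant $1$ and trace $x$, and $a-b^{-1}=Q$ gives $\tr ab=y$. They define a lift by Proposition \ref{prop.f}.

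Two lifts with the same $(x,y)$ differ by an automorphism of $\M_2(R)$, since \eqref{eq.quat} is a presentation. As $R$ is local, this automorphism is inner (Skolem--Noether). The conjugating matrix reduces to a scalar, which we may take to be $1$.
\end{proof}

\subsection{The symmetry}

The group $\pi_n$ has the commuting involutions
\[\theta:(a,b)\mapsto(b^{-1},a^{-1}),\qquad \varphi:(a,b)\mapsto(b,a).\]
Indeed, $\theta(w)=w^{-1}$, so $\theta$ takes the relation to its inverse. For $\varphi$, put $\ol w=ba^{-1}b^{-1}a$. In the free group we have $\ol w=(ba^{-1})w^{-1}(ba^{-1})^{-1}=(a^{-1}b)w^{-1}(a^{-1}b)^{-1}$. So in $\pi_n$ we have
\[b^{-1}\ol w^na=a^{-1}(w^{-n}a)b^{-1}a=a^{-1}(bw^{-n})b^{-1}a=\ol w^n,\]
which is the image of the relation under $\varphi$.

In the rest of this subsection and in the next, $\rho$ is as in the Main Theorem.

\begin{prop}\label{prop.double}
We have $H_1(\pi_n,\rho)\cong M\oplus M$ for some $R$-module $M$.
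\end{prop}

\begin{proof}
By \eqref{eq.conj}, we have $\rho(g)P=P\rho(\theta g)$ and $\rho(g)Q=Q\rho(\varphi g)$ for every $g\in\pi_n$. Hence
\[v\otimes[g_1|\cdots|g_i]\mapsto vP\otimes[\theta g_1|\cdots|\theta g_i],\qquad
v\otimes[g_1|\cdots|g_i]\mapsto vQ\otimes[\varphi g_1|\cdots|\varphi g_i]\]
are $R$-linear chain maps of the bar complex with coefficients in $V$. As $\theta$ and $\varphi$ are commuting involutions, these two maps satisfy the relations \eqref{eq.quat}. Thus $H=H_1(\pi_n,\rho)$ is a module over $\M_2(R)$. In terms of the matrix units, $H=e_{11}H\oplus e_{22}H$, and $e_{21}$ maps the first summand isomorphically onto the second.
\end{proof}

\subsection{The knot module and the Reidemeister torsion}

\begin{prop}\label{prop.D}
Put $D=(b-1)h+a^{-1}-1\in\M_2(R)$. Then $H_0(\pi_n,\rho)=0$ and $H_1(\pi_n,\rho)\cong V/VD$. Moreover,
\begin{equation}\label{eq.D}
hD=(d+1)+(c+1)(ah-a-h),\qquad \det D=(2-z)\tau_n.
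\end{equation}
\end{prop}

\begin{proof}
Present $\pi_n$ by the generators $a,b,w$ and the relations $a^{-1}b=ba^{-1}w$ and $aw^n=w^nb$. Fox calculus gives a complex $V^2\to V^3\to V$ that computes $H_0$ and $H_1$. The $w$-component of the last map is $w-1$, which is invertible because $\det(w-1)=2-z$. Hence $H_0=0$, and forgetting the $w$-component identifies the $1$-cycles with $V^2$. So $H_1$ is the cokernel of the Fox matrix with its $w$-column deleted, namely
\[\begin{pmatrix}(b-1)a^{-1}&a^{-1}-1\\ 1&-w^n\end{pmatrix}.\]
Clearing the first column by means of the second row leaves $D$.

The knot relation reads $hb=ah$, so $hD=(a-1)h^2+ha^{-1}-h$. Substituting $h^2=ch-1$ and $ha^{-1}=d-ah^{-1}=d-ca+ah$ gives the first formula of \eqref{eq.D}.

The adjugate of $a^{-1}-1$ is $a-1$, so
\[\det D=2(2-x)+\tr\bigl((b-1)h(a-1)\bigr)=2(2-x)+\tr hab-2\tr w^n+c,\]
where we used $\tr bh=\tr ha=\tr w^n$. Now $hab=h+haQ$, and by \eqref{eq.h} the matrix $haQ=\cS_n(z)(y-2)(y-xa)b$ has trace zero. Therefore $\det D=2(2-x+x\sigma_n-T_n)=(2-z)\tau_n$.
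\end{proof}

In particular $\tau_n=\det D/\det(w-1)$ is the Reidemeister torsion, which recovers the formula of \cite{Tran}.

\begin{proof}[Proof of the Main Theorem]
The module $H_1\cong M\oplus M$ is a quotient of $V=R^2$. By Nakayama's lemma, $M$ is cyclic, say $M\cong R/I'$. The first two Fitting ideals of $(R/I')^2$ are $I'^2$ and $I'$. Computing them from the presentation matrix $D$, we find that $I'^2=(\det D)=(\tau_n)$ and that $I'$ is the content of $D$.

Since $b=h^{-1}ah$, the matrices $a$ and $h$ generate the image of $\rho$. So $1,a,h,ah$ is a basis of $\M_2(R)$ by (F2), and \eqref{eq.D} gives
\begin{equation}\label{eq.I}
I'=(c+1,\ d+1)=(x\sigma_n+1,\ y\sigma_n+1).
\end{equation}
As $\sigma_n$ is invertible modulo $I'$, we have $x-y\in I'$. Modulo $x-y$, both generators in \eqref{eq.I} become $c_n(x)+1$, and $f_n(x,x)$ becomes $f_n(x,y)=0$. Hence Lemma \ref{lem.t} gives
\[I'=(x-y,\ f_n(x,x),\ c_n(x)+1)=(x-y,\ k_n(x))=I.\]

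Finally, let $R$ be a field. A knot exterior is aspherical and has the homotopy type of a $2$-complex of Euler characteristic zero. Since $H_0=0$, the representation is acyclic exactly when $H_1=0$, that is, when $I\ne0$.
\end{proof}

\subsection{Non-acyclic representations}

\begin{proof}[Proof of Theorem \ref{thm.A}]
In view of the Main Theorem, \eqref{eq.k}, and (F3), it remains to realize each root $\alpha$ of $k_n$ by an irreducible representation. Write $\alpha=1-t-t^{-1}$ with $t^N=1$ and $t\ne\pm1$. As $3\nmid N$, we have $t^3\ne1$, so $z(\alpha,\alpha)=t^3+t^{-3}\ne2$. Also $f_n(\alpha,\alpha)=0$ by Lemma \ref{lem.t}. By (F2) and Proposition \ref{prop.f}, any pair with $\tr a=\tr b=\tr ab=\alpha$ defines an irreducible representation of $\pi_n$.
\end{proof}

\subsection{The common tangent property}

\begin{proof}[Proof of Theorem \ref{thm.B}]
There is no common zero with $z=2$. Indeed, $z=2$ gives $f_n=n(y-2)+1$ and $\tau_n=(2-x)n^2+xn$. If both vanish, then $n\ne0$ and $y\ne2$, so $x^2=y+2$ by \eqref{eq.z}. Thus $nx^2=4n-1$ and $(n-1)x=2n$, which imply $(3n-1)^2=0$, a contradiction.

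Every common zero therefore comes from an irreducible representation. By the Main Theorem it is a point $(\alpha,\alpha)$ with $k_n(\alpha)=0$. The polynomial $f_n(x,x)=-\cS_N(1-x)$ has simple roots, so the curve $f_n=0$ is smooth at this point and has $x-y$ as a local parameter. Its completed local ring $R=\C[[x-y]]$ carries a representation with traces $(x,y)$, by Lemma \ref{lem.lift}. Here $I$ is the maximal ideal, and $\tau_nR=I^2$ says that the multiplicity is exactly two.

To see that the curve $\tau_n=0$ is smooth at $(\alpha,\alpha)$, restrict to the diagonal and write $f=f_n(x,x)$. Take the trace under $t\mapsto t^{-1}$ of \eqref{eq.t}, and of \eqref{eq.t} multiplied by $t$. This gives
\[t^N+t^{-N}=(x+1)f-2c_n,\qquad T_n=t^{3n}+t^{-3n}=(2-x)(x+1)f-(1-x)c_n.\]
So on the diagonal we have
\[(z-2)\tau_n=2(T_n-c_n+x-2)=(2-x)\bigl((x+1)f+t^{-N}(t^N-1)^2\bigr).\]
At $\alpha$ we have $t\ne\pm1$, so $t$ is a local coordinate on the diagonal, and $z-2=-(x-2)^2(x+1)$ is nonzero. As $f$ has a simple zero and $(t^N-1)^2$ has a double zero, $\tau_n(x,x)$ has a simple zero.

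The two curves are thus smooth and defined over $\R$, with intersection number two at the real point $(\alpha,\alpha)$. So they have the same tangent, and the difference of their implicit functions vanishes to order exactly two.
\end{proof}

\section{Characterization}

In this section $\rho:\pi_n\to\SL_2(\C)$ is irreducible.

\subsection{$(-3)$-Dehn surgery}

The preferred longitude commuting with the meridian $a$ is $\lambda=w^n\ol w^n$, and the $-3$-Dehn surgery adds the relation $\lambda=a^3$ (cf.\ \cite[Section 2]{HS}). The product $\ol w^nw^n$ written in \cite{TTU} is the conjugate of $\lambda$ that commutes with $b$.

\begin{proof}[Proof of Theorem \ref{thm.C}]
By \eqref{eq.conj} we have $\ol w^n=Q^{-1}w^nQ$. So \eqref{eq.h} gives
\[\lambda=\frac{(w^nQ)^2}{y-2}=\cS_n(z)^2(y-2)\,a^2(y-xa)^2.\]
The equation $\det h=1$ reads $\cS_n(z)^2(2-y)(y-xa)(y-xa^{-1})=1$. Hence $y-xa^{-1}$ is invertible and $\lambda(y-xa^{-1})=-a^2(y-xa)$. It follows that
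\[(\lambda-a^3)(y-xa^{-1})=(x-y)\,a^2(a+1).\]
Irreducibility gives $a\ne-1$. Therefore $\lambda=a^3$ if and only if $x=y$.
\end{proof}

\subsection{The element of order three}

\begin{proof}[Proof of Theorem \ref{thm.D}]
If $x=y$, then $c=d$, so $I=(c+1)$ by \eqref{eq.I}. Thus $\rho$ is non-acyclic if and only if $\tr\rho(a^{-1}w^n)=-1$. The elements of trace $-1$ in $\SL_2(\C)$ are exactly those of order $3$.
\end{proof}

\section{$L$-functions of universal deformations}

\subsection{Universal deformations}

Let $\ol\rho:\pi_n\to\SL_2(F)$ be absolutely irreducible, and let $(\alpha,\beta)\in O^2$ lift its traces $(\ol x,\ol y)$. A deformation of $\ol\rho$ is a lift to a complete local $O$-algebra with residue field $F$, taken up to strict equivalence. By Lemma \ref{lem.lift}, deformations are classified by local $O$-algebra homomorphisms out of
\[\cR=O[[x-\alpha,\,y-\beta]]/(f_n(x,y)).\]
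So the deformation $\brho$ over $\cR$ with traces $(x,y)$ is universal. By Hensel's lemma, $\cR=O[[x-\alpha]]$ if $\frac{\partial f_n}{\partial y}(\ol x,\ol y)\ne0$, and $\cR=O[[y-\beta]]$ if $\frac{\partial f_n}{\partial x}(\ol x,\ol y)\ne0$.

\subsection{Non-trivial $L$-functions}

\begin{proof}[Proof of Theorem \ref{thm.E}]
The first assertion is the Main Theorem for $R=F$. Suppose that $\ol\rho$ is non-acyclic and that $\frac{\partial f_n}{\partial y}(\ol\alpha,\ol\alpha)\ne0$. In $\cR=O[[x-\alpha]]$ we have
\[f_n(x,x)=f_n(x,x)-f_n(x,y)=(x-y)q,\]
where the difference quotient $q$ reduces to $\frac{\partial f_n}{\partial y}(\ol\alpha,\ol\alpha)$ and is therefore a unit. Since $k_n(x)$ divides $f_n(x,x)$ by Lemma \ref{lem.t}, it divides $x-y$. Hence $I=(k_n(x))$, and the Main Theorem gives
\[H_1(\pi_n,\brho)\cong\bigl(\cR/(k_n(x))\bigr)^2.\]
This is a torsion module of order $k_n(x)^2$.

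By \eqref{eq.k}, the roots of $k_n$ are simple in characteristic zero. By Hensel's lemma, $k_n$ is the product of $\prod_{i=1}^m(x-\alpha_i)\in O[x]$ and a polynomial whose reduction does not vanish at $\ol\alpha$. The latter is a unit of $\cR$, which gives the second expression for $L_\brho$. If $p\nmid N$, the $N$-th roots of unity have distinct reductions. Since $t+t^{-1}$ determines $\{t,t^{-1}\}$, the roots $1-t-t^{-1}$ of $k_n$ have distinct reductions too. Thus $m=1$ and $\alpha_1\in O$.

If $\frac{\partial f_n}{\partial x}(\ol\alpha,\ol\alpha)\ne0$, apply the same argument to $I=(x-y,k_n(y))$ and $f_n(y,y)-f_n(x,y)$.
\end{proof}

\begin{rem}
(1) If $\ol\rho$ is acyclic, then $I=\cR$ and $H_1(\pi_n,\brho)=0$. So non-trivial $L$-functions occur only for non-acyclic $\ol\rho$. This corrects a side statement in Subsection 3.4 of the arXiv version of \cite{TTU}, which assigns a non-trivial $L$-function to an acyclic $\ol\rho$ with $\tr\ol\rho(a)=2$.

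(2) The proof of Proposition \ref{prop.double} uses only the involutions $\theta$ and $\varphi$, and every two-bridge knot group has them \cite[Subsection 2.1]{MY}. Hence, for any two-bridge knot and any absolutely irreducible $\ol\rho$ in odd characteristic, the $L$-function is a square up to a unit whenever it is defined. Likewise, the torsion vanishes to even order at any of its isolated zeros that is a smooth point of the curve of irreducible $\SL_2(\C)$-characters. This accounts for the tangencies that \cite{TTU} reports for other two-bridge knots.
\end{rem}

\end{document}
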